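\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{inverse}{Inverse theorem}
\newtheorem*{evertse}{Evertse's inequality}
\newtheorem*{densitythm}{Density theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ee}{\mathrm e}
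\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Hausdorff measures for the zeta-star derivative]
{Exact Hausdorff measures and a H\"older density for the derivative
of the zeta-star correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the right derivative of the zeta-star correspondence in binary
coordinates. Li proved that the graph of $D$ has dimension $\log_2(8/3)$,
and Li and Zhao proved that each nonempty fiber has dimension
$\log_2(4/3)$. We determine the Hausdorff measures in these dimensions.
The measure of the graph projects to a constant multiple of
$\Theta(y)\,dy$, where $\Theta$ is an explicit star sum with all variables
at least three. Every nonempty fiber has positive and finite measure, and
a coarea formula holds with Jacobian $\Theta$. We also prove that the
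distribution of $D$ has a bounded H\"older continuous density, which is
positive on $(1,+\infty)$. Li had conjectured a square-integrable density.
The H\"older estimate comes from the summation variable four, whose
contribution makes the scaling of $D$ depend on the binary prefix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The derivative of the zeta-star correspondence is an arithmetically
defined function whose graph and fibers have non-integer dimension. A
dimension is insensitive to subexponential errors in the counting of
binary words. The finiteness of a Hausdorff measure and the boundedness
of a density are not. In this paper we remove those errors. We then
identify the Hausdorff measures of the graph and of all the fibers, and
show that the values of the derivative are distributed with a H\"older
continuous density.

\subsection{The zeta-star correspondence and its right derivative}

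Let $\mathbf k=(k_1,k_2,\ldots)$ be a sequence of positive integers with
$k_1\ge2$, other than $(2,1,1,\ldots)$. Its binary coordinate is
$\beta(\mathbf k)=\sum_{r\ge1}2^{-(k_1+\cdots+k_r)}\in(0,1/2)$.
Whenever the limit exists, put
\begin{equation}\label{eq:Sq}
 S_q(\mathbf k)=\lim_{r\to\infty}
 \sum_{n_1\ge\cdots\ge n_r\ge q}
 \Bigl(\frac q{n_1}\Bigr)^{k_1}\cdots\Bigl(\frac q{n_r}\Bigr)^{k_r}.
\end{equation}
For $q=1$ this is a multiple zeta-star value of infinite depth. Li
\cite{LiTop} and, independently, Hirose, Murahara and Onozuka \cite{HMO}
showed that $\Phi(\beta(\mathbf k))=S_1(\mathbf k)$ defines an increasing
homeomorphism $\Phi:(0,1/2)\to(1,+\infty)$. The right derivative
$D=\partial_+\Phi$ is finite everywhere, and at a non-dyadic point
$D(\beta(\mathbf k))=S_2(\mathbf k)$; see \cite{HMO} and
\cite[Proposition~2.2]{Li}. Our results involve the next member of the
sequence. At a non-dyadic point we set
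\begin{equation}\label{eq:Theta}
 \Theta(\beta(\mathbf k))=S_3(\mathbf k).
\end{equation}
We check in Section~\ref{sec:binary} that this limit exists and lies in
$[1,+\infty)$. Throughout,
\[
 \lambda=\frac23,\qquad \theta=\frac32,\qquad \tau=\frac34,\qquad
 \alpha=\log_2\frac43,\qquad s_*=1+\alpha=\log_2\frac83.
\]

\subsection{From dimensions to measures}

Let $\Gamma_D$ be the graph of $D$ over $(0,1/2)$, and let $\rho$ be the
image under $D$ of Lebesgue measure $\LL$ on that interval. Li
\cite[Theorem~1.3]{Li} proved that $\Gamma_D$ has Hausdorff and packing
dimension $s_*$. The same paper conjectures that $\rho$ has a density in
$L^2(\R)$ (Conjecture~1.5), and leaves open the Assouad dimension of the
graph and the dimensions of the fibers. Li and Zhao
\cite[Theorem~1.1]{LZ} settled the last question: the range of $D$ is
$(1,+\infty)$, and $D^{-1}(u)$ has Hausdorff dimension $\alpha$ for every
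$u>1$.

Both papers compare $D$ with the series
$\sum_{j\ge0}\omega_{j+1}\lambda^j$ in the binary digits. For fair
independent digits its law is the Bernoulli convolution $\nu$ with
parameter $2/3$. Cheng, Fang, Ma and Zhang \cite{CFMZ} proved that every
fair Bernoulli convolution with rational parameter in $(1/2,1)$ has a
density in $L^r$ for all finite $r$. They attribute the $L^2$ case at
$2/3$ to Banthia, and their sequel \cite{CFMZ2} surveys concurrent work.
Finite exponents do not suffice for questions about the Hausdorff measure
of fibers. Kempton \cite{Kempton} showed that typical sets of expansions
in a non-integer base have positive Hausdorff measure in the expected
dimension exactly when the Bernoulli convolution has a \emph{bounded}
density. We therefore have to prove this endpoint for $\nu$ as an
auxiliary step.

\subsection{Main results}

Our first theorem contains Conjecture~1.5 of \cite{Li}, and replaces
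integrability by a pointwise modulus of continuity.

\begin{theorem}\label{thm:density}
The measure $\rho$ has a bounded density $f$, and there are
$C,\gamma>0$ such that
\[
 |f(u)-f(u')|\le C|u-u'|^\gamma\qquad(u,u'\in\R).
\]
Moreover, $f(u)>0$ if and only if $u>1$.
\end{theorem}

The density is not Lipschitz; see Section~\ref{sec:remarks}. The second
theorem refines the dimension formula for the graph to a formula for its
measure. We define $\HH^s$ by sums of $s$th powers of diameters, with no
normalizing factor.

\begin{theorem}\label{thm:graph}
There is a constant $\kappa_2\in(0,+\infty)$ such that, for every Borel
set $A\subset(0,1/2)$,
\begin{equation}\label{eq:area}
 \HH^{s_*}\bigl(\{(y,D(y)):y\in A\}\bigr)=\kappa_2\int_A\Theta(y)\,dy.
\end{equation}
In addition:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $A=(y_0,y_1)$ with $0\le y_0<y_1\le1/2$, this measure is
positive, and it is finite if and only if $y_1<1/2$.
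\item There is $C$ such that, for $0<r\le R$, the part of $\Gamma_D$ in
any square of side $R$ can be covered by $C(R/r)^{s_*}$ squares of side
$r$. Hence $\Gamma_D$ has Assouad dimension $s_*$.
\end{enumerate}
\end{theorem}

The third theorem does the same for the fibers, with no exceptional
height.

\begin{theorem}\label{thm:fibers}
For every $u>1$,
\[
 0<\HH^\alpha(D^{-1}(u))<+\infty,
\]
and this measure is a bounded continuous function of $u$. There is a
constant $\kappa_1\in(0,+\infty)$ such that
\begin{equation}\label{eq:f-formula}
 f(u)=\frac1{\kappa_1}\int_{D^{-1}(u)}\frac{d\HH^\alpha}{\Theta}
 \qquad\text{for every }u,
\end{equation}
and, for every Borel function $g\ge0$,
\begin{equation}\label{eq:coarea}
 \int_1^\infty\int_{D^{-1}(u)}g\,d\HH^\alpha\,du
 =\kappa_1\int_0^{1/2}g(y)\Theta(y)\,dy.
\end{equation}
\end{theorem}

Thus the cutoffs one, two and three in \eqref{eq:Sq} give the
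correspondence, its derivative, and the Jacobian of that derivative.
The constants $\kappa_1,\kappa_2$ are given by \eqref{eq:kappa}.

\subsection{Arithmetic mechanism, earlier methods, and organization}

The proofs use two mechanisms. The first concerns the summation variable
three, that is, the measure $\nu$. Proposition~\ref{prop:fourier} is a
uniform $L^1$ estimate for the finite products that make up
$|\widehat\nu|$. We first prove such an estimate with a subexponential
loss. For the squared products this follows from Shmerkin's dimension
formula, as in \cite{CFMZ}. For the first power Plancherel's theorem is
not available, and we apply Shmerkin's inverse theorem \cite{Shmerkin}
directly to the frequencies, modulo powers of two. We then remove the
loss by the method of Cheng, Fang, Ma and Zhang
\cite[Sections~6--8]{CFMZ}, \cite{CFMZ2}: the Subspace Theorem, an entropy
bound for the positions of rounding errors, and the addition of randomly
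shifted independent copies. Since our weight is different, we give this
argument in full, in the form we need.

This yields bounded continuous densities and the Hausdorff measures, but
only a logarithmic modulus of continuity. The second mechanism comes from
the summation variable four. It perturbs the vertical scale of a cylinder
by a multiple of $\sum_j\omega_{j+1}\tau^j$, so different cylinders
oscillate at different frequencies and cancel in $L^2$. The idea that
nonlinearity turns average Fourier decay into a power saving goes back to
Kaufman \cite{Kaufman}; see also \cite{MS}. To obtain cancellation at
\emph{every} height, we combine it with a count of partial sums below
their natural scale.

Section~\ref{sec:binary} recalls the recursion of \cite{Li} and extends it
by one order. Section~\ref{sec:fourier} contains the estimates for $\nu$.
Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}, and
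Theorems~\ref{thm:graph} and \ref{thm:fibers} in
Section~\ref{sec:measures}. The results of \cite{LZ} are used to prove
that the densities are positive. Section~\ref{sec:remarks} gives examples
and says what remains open. The letters $c,C$ denote positive constants
which may change from line to line, and $\ee(x)=\exp(2\pi ix)$.

\section{Binary extensions and a third contraction rate}\label{sec:binary}

\subsection{The boundary recursion}

For $\omega\in\Sigma=\{0,1\}^{\N}$ put
\[
 X(\omega)=\sum_{j\ge1}\omega_j2^{-j},\qquad
 U(\omega)=\sum_{j\ge0}\omega_{j+1}\lambda^j,\qquad
 Z(\omega)=\sum_{j\ge0}\omega_{j+1}\tau^j.
\]
These functions are evaluated on a finite word by appending zeros. The
range of $U$ is $[0,3]$. Let $\PP$ be the fair product measure, so that
$\nu=U_*\PP$. We write $\sigma$ for the shift and $[v]$ for the cylinder
of a word $v$. For a nonnegative sequence $a=(a_m)_{m\ge3}$ define
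\[
 (T_0a)_m=\frac2ma_m,\qquad (T_1a)_m=\frac2m\sum_{n\ge m}a_n,\qquad
 B(a)=\sum_{m\ge4}\binom m4a_m.
\]
Put $T_v=T_{v_N}\cdots T_{v_1}$ for $v=v_1\cdots v_N$, and
\[
 F_a(\omega)=\sum_{j\ge0}\omega_{j+1}
 \sum_{m\ge3}(T_{\omega_1\cdots\omega_j}a)_m,
 \qquad d_a(v)=F_a(v0^\infty).
\]
Then $F_a$ is linear in $a$, and
\begin{equation}\label{eq:cocycle}
 F_a(v\omega)=d_a(v)+F_{T_va}(\omega).
\end{equation}
Let $a(0)=(4/m^2)_{m\ge3}$. For a word $w=0v$ set $a(w)=T_va(0)$,
$d(w)=1+d_{a(0)}(v)$, $x_w=X(w)$ and
$I_w=[x_w,x_w+2^{-|w|})\cap(0,1/2)$. The following facts are proved in
\cite[Section~3]{Li}.

\begin{proposition}\label{prop:input}
Let $w$ start with zero.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\omega$ is not eventually constant, then
$D(X(w\omega))=d(w)+F_{a(w)}(\omega)$.
\item If $w1=0^{k_1-1}1\cdots0^{k_r-1}1$, then
$\sum_ma_m(w)=\sum_{n_1\ge\cdots\ge n_r\ge3}\prod_i(2/n_i)^{k_i}$.
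\item If $B(a)<+\infty$ and $|v|=N$, then $B(T_va)\le2^{-N}B(a)$,
\[
 a_3\le\theta^N(T_va)_3\le a_3+4B(a),\qquad 0\le F_a-a_3U\le6B(a).
\]
\end{enumerate}
\end{proposition}

We need the first-order term in (iii). Let $\mathbf e_m$ be the unit
sequences, and put
\[
 B'(a)=\sum_{m\ge5}\binom m5a_m,\qquad Q(v)=d_{\mathbf e_4}(v)\in[0,6].
\]
Note that $a_4\le B(a)\le a_4+5B'(a)$.

\begin{lemma}\label{lem:third}
If $B'(a)<+\infty$ and $|v|=N$, then, with absolute constants,
\begin{gather*}
 B'(T_va)\le(2/5)^NB'(a),\qquad a_4\le2^N(T_va)_4\le a_4+5B'(a),\\
 \theta^N(T_va)_3=a_3+a_4Z(v)+O(B'(a)),\\
 d_a(v)=a_3U(v)+a_4Q(v)+O(B'(a)).
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from $T_0\le T_1$ and
$\sum_{m=5}^n\frac2m\binom m5=\frac25\binom n5$. Let $a^{(j)}$ be the
vector after $j$ digits. The next digit increases $2^ja_4^{(j)}$ by
$v_{j+1}2^j\sum_{m\ge5}a_m^{(j)}\le(4/5)^jB'(a)$, which gives the second
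bound. It increases $\theta^ja_3^{(j)}$ by
\[
 v_{j+1}\theta^j\sum_{m\ge4}a_m^{(j)}
 =v_{j+1}\tau^j\bigl(a_4+O(B'(a))\bigr),
\]
which gives the third. For the last, use linearity and apply
Proposition~\ref{prop:input}(iii) to $a-a_3\mathbf e_3-a_4\mathbf e_4$.
\end{proof}

\subsection{A uniform family of cylinders}

Let $\cA$ be the set of nonnegative sequences with
\[
 a_3>0,\qquad \eps(a):=B(a)/a_3\le1,\qquad B'(a)\le a_4.
\]
It contains $\mathbf e_3$ and is invariant under $T_0$ and $T_1$. Moreover,
$\eps(T_va)\le\tau^{|v|}\eps(a)$.

\begin{lemma}\label{lem:cone}
If $w$ starts with zero and has $p-1$ zeros, then $m^pa_m(w)$ is
nonincreasing in $m$. Consequently, there is $n_0\ge2$ such that
$a(w)\in\cA$ whenever $w$ has at least $n_0$ zeros.
\end{lemma}

\begin{proof}
The assertion holds for $w=0$ and is preserved on appending a zero.
Suppose that $a_m=m^{-p}g_m$ with $g$ nonincreasing. Then
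\[
 m^p(T_1a)_m
 =2\Bigl(m^{p-1}\sum_{n\ge m}n^{-p}\Bigr)
 \frac{\sum_{n\ge m}n^{-p}g_n}{\sum_{n\ge m}n^{-p}}.
\]
The last quotient is nonincreasing in $m$. So is
\[
 m^{p-1}\sum_{n\ge m}n^{-p}
 =\frac1{\Gamma(p)}\int_0^\infty\frac{s^{p-1}e^{-s}}{m(1-e^{-s/m})}\,ds.
\]
This proves the first assertion. It gives
$B/a_3\le\sum_{m\ge4}\binom m4(3/m)^p$ and
$B'/a_4\le\sum_{m\ge5}\binom m5(4/m)^p$, and both sums tend to zero as
$p\to\infty$.
\end{proof}

Let $\cW$ be the set of words that start with zero and end at their
$n_0$th zero. The intervals $I_w$, $w\in\cW$, partition $(0,1/2)$, and
\begin{equation}\label{eq:W}
 \#\{w\in\cW:|w|=n\}\le n^{n_0},\qquad
 a_3(w)\ge\lambda^{|w|+1},\qquad a_4(w)\ge2^{-|w|-1}.
\end{equation}
The last two bounds hold for all $w$ starting with zero. Along the
prefixes $w$ of a non-dyadic $y$, the numbers $\theta^{|w|+1}a_3(w)$ are
nondecreasing and bounded, and $\eps(a(w))\to0$. By
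Proposition~\ref{prop:input}(ii), their limit is the number $\Theta(y)$ in
\eqref{eq:Theta}. Thus $\Theta\ge1$ and
\begin{equation}\label{eq:Theta-bounds}
 1\le\frac{\Theta(y)}{\theta^{|w|+1}a_3(w)}\le1+4\eps(a(w))
 \qquad(y\in I_w).
\end{equation}
In particular, for $w\in\cW$ the function $\Theta(X(w\omega))$ extends
continuously to $\Sigma$.

\section{Fourier estimates for the Bernoulli convolution}\label{sec:fourier}

Let $\|x\|$ be the distance from $x$ to $\Z$. For $K\in\Z$ put
$J_K=[K-\frac12,K+\frac12]$, and let
\[
 \Pi_n(x)=\prod_{j=0}^{n-1}|\cos\pi\theta^jx|,\qquad
 b_n(x)=\sum_{j=0}^{n-1}\|\theta^jx\|.
\]
If $\xi=\theta^{n-1}x$, then
\begin{equation}\label{eq:hat}
 |\widehat\nu(\xi)|\le
 \Bigl|2^{-n}\sum_{|v|=n}\ee(-\xi U(v))\Bigr|=\Pi_n(x).
\end{equation}
The aim of this section is the following estimate and its two corollaries.

\begin{proposition}\label{prop:fourier}
There are $c_0,C>0$ such that, for all $n\ge1$ and $K\in\Z$,
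\[
 \theta^n\int_{J_K}\Pi_n(x)e^{c_0b_n(x)}\,dx\le C.
\]
\end{proposition}

\subsection{A subexponential bound}

For a parameter $0<t<1$, fixed in the next lemma, define
\begin{gather*}
 \varphi(x)=-\tfrac12\log(1-t\sin^2\pi x),\qquad
 \varphi_n(x)=\sum_{j=0}^{n-1}\varphi(\theta^jx),\\
 W_n=e^{-\varphi_n},\qquad V_n(K)=\theta^n\int_{J_K}W_n.
\end{gather*}
The function $\varphi$ is smooth, even and nonnegative, with
$\varphi(0)=0$. We have the distortion bound
\begin{equation}\label{eq:distortion}
 |\varphi_n(x)-\varphi_n(x')|\le C\theta^n|x-x'|.
\end{equation}
Since $W_n$ has period $2^n$, we regard $V_n$ as a function on
$\Z/2^n\Z$. Its norms are taken with respect to counting measure.

\begin{lemma}\label{lem:mean}
One can fix $t<1$ so that $\|V_n\|_1\le C2^n$.
\end{lemma}

\begin{proof}
Write $g(x)=(1-t\sin^2\pi x)^{1/2}$ and
\[
 G_n(y)=\sum_{M=0}^{3^n-1}\prod_{j=1}^ng(\lambda^j(y+M)).
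\]
Then $G_n$ has period one, and $\|V_n\|_1=\int_0^1G_n$. Adding a multiple
of $3^{n-2}$ to $M$ changes only the last two factors. As $2^{n-2}$ is
invertible modulo nine, it follows that $G_n\le(\max G_2)G_{n-2}$. By
continuity in $t$, it suffices to show that $\max G_2<4$ when $t=1$.

In that case $S(y)=\sum_{i=0}^2g(y+i/3)$ has period $1/3$ and equals
$2\cos\pi y$ for $|y|\le1/6$. Also
\[
 G_2(y)=\sum_{i=0}^2g(\lambda(y+i))\,S(\lambda^2(y+i)).
\]
The first factor vanishes for at most one $i$, and the second equals two
for at most one $i$. Hence $G_2(y)<2S(\lambda y)\le4$.
\end{proof}

We use the following part of Theorem~2.1 of \cite{Shmerkin}. When $n=pk$,
an \emph{$s$-interval} is a dyadic interval of length $2^{n-sk}$, and its
children are the $(s+1)$-intervals inside it.

\begin{inverse}
Given $q>1$, $\eps>0$ and $k_0$, there are $k\ge k_0$ and $\eps'>0$ such
that the following holds for $n=pk$ and all large $p$. Let $\mu,\mu'$ be
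probability vectors on $\Z/2^n\Z$ with
$\|\mu*\mu'\|_q\ge2^{-\eps'n}\|\mu\|_q$. After translating $\mu$ and
$\mu'$, there are nonempty sets $A\subset\supp\mu$ and
$A'\subset\supp\mu'$ with $\mu'(A')\ge2^{-\eps n}$ such that, for each
$0\le s<p$, one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item each $s$-interval meeting $A'$ has exactly one child meeting $A'$;
\item each $s$-interval meeting $A$ has at least $2^{(1-\eps)k}$ children
meeting $A$.
\end{enumerate}
\end{inverse}

\begin{lemma}\label{lem:subexp}
One has $\limsup_{n\to\infty}n^{-1}\log\|V_n\|_\infty\le0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For $l\ge1$ and integers $K,M$, put
\begin{equation}\label{eq:muK}
 \mu_K(M)=W_l(\lambda^lM)\quad\text{if $J_M$ meets $\theta^lJ_K$},
\end{equation}
and $\mu_K(M)=0$ otherwise. By \eqref{eq:distortion},
$\|\mu_K\|_1\le CV_l(K)$. The identity $W_{l+n}(x)=W_l(x)W_n(\theta^lx)$
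and periodicity give
\[
 V_{l+n}(K+2^lR)\le C\sum_M\mu_K(M)V_n(M+3^lR)\qquad(R\in\Z).
\]
Multiplication by $3^l$ permutes $\Z/2^n\Z$, and $V_n$ is even. Therefore
\begin{equation}\label{eq:conv}
 \|V_{l+n}\|_q\le
 C\Bigl(\sum_{K=0}^{2^l-1}\|\mu_K*V_n\|_q^q\Bigr)^{1/q}
 \le C\|V_l\|_q\|V_n\|_q,
\end{equation}
and likewise for $q=\infty$. By Fekete's lemma, $n^{-1}\log_2\|V_n\|_q$
converges for every $q$, and the limit is finite because $\varphi$ is
bounded. Let $\chi$ be the limit for $q=\infty$. Then $\chi<1$ and
\begin{equation}\label{eq:fekete}
 \|V_n\|_q\ge\|V_n\|_\infty\ge c2^{\chi n}.
\end{equation}

Suppose that $\chi>0$. Apply the inverse theorem with $q=16/\chi^2$,
$\eps=\chi^2/20$ and a large $k_0$. Let $n=pk$ be large, and let $l$ be
maximal with $\theta^l+2\le2^n$. Then $n\le l\le2n$, and each $\mu_K$ is
supported on at most $2^n$ consecutive integers. Put
$E=\{V_n\ge2^{\chi n/2}\}$. Lemma~\ref{lem:mean} and \eqref{eq:fekete} give
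\begin{equation}\label{eq:E}
 \#E\le C2^{(1-\chi/2)n},\qquad
 \|V_n1_{E^c}\|_q\le2^{n/q+\chi n/2}\le C2^{-\chi n/4}\|V_n\|_q.
\end{equation}

{\bf Step 2.} Call $K$ exceptional if
$\|\mu_K*(V_n1_E)\|_q\ge2^{-\eps'n}\|\mu_K\|_1\|V_n1_E\|_q$. We claim that
then
\begin{equation}\label{eq:exceptional}
 \|\mu_K\|_1\le2\cdot2^{(\chi-\chi^2/8)l}.
\end{equation}
Take $\mu$ proportional to $V_n1_E$ and $\mu'$ proportional to $\mu_K$.
Since $\#A\le\#E$, alternative (b) holds for at most $(1-\chi/4)p$ values
of $s$.

Regard $A'$ as a subset of $\supp\mu_K\subset\Z$, translating the dyadic
grid instead of the measure. It meets at most two $0$-intervals. Put
$l_s=\lfloor sl/p\rfloor$, so that $2^{n-sk}\asymp\theta^{l-l_s}$ with
absolute constants. Give an $s$-interval $I$ the weight
$\sup_{y\in I}W_{l_s}(\lambda^ly)$. As $\varphi\ge0$, a child weighs no
more than its parent. After multiplication by $\lambda^{l-l_s}$, the
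children of $I$ become disjoint intervals of length comparable to
$\lambda^{l_{s+1}-l_s}$ inside an interval of bounded length. By
\eqref{eq:distortion}, their total weight is at most that of $I$ times
$C\|V_{l_{s+1}-l_s}\|_\infty$. If $k_0$ is large, this factor is at most
$2^{(\chi+\eps)l/p}$. We use it when (b) holds, and the factor one
otherwise. This gives
\[
 2^{-\eps n}\|\mu_K\|_1\le\mu_K(A')\le2\cdot2^{(\chi+\eps)(1-\chi/4)l},
\]
and \eqref{eq:exceptional} follows.

{\bf Step 3.} In \eqref{eq:conv}, split $V_n$ along $E$ and treat the
exceptional $K$ separately. There are at most $2^l$ of them, so
\eqref{eq:fekete}--\eqref{eq:exceptional} give
\[
 \|V_{l+n}\|_q\le
 C\bigl(2^{-\chi n/4}+2^{-\eps'n}+2^{-\chi^2l/16}\bigr)\|V_l\|_q\|V_n\|_q.
\]
This contradicts the convergence of $n^{-1}\log_2\|V_n\|_q$.
\end{proof}

\subsection{Rounding errors}

As in the Erd\H os--Kahane method, let $K_j$ be an integer nearest to
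$\theta^jx$, and put $e_j=2K_{j+1}-3K_j$. Then
\begin{gather}
 |e_j|\le3\|\theta^jx\|+2\|\theta^{j+1}x\|,\qquad
 e_j\in\{0,\pm1,\pm2\},\label{eq:errors}\\
 3^kK_j+\sum_{i=0}^{k-1}e_{j+i}2^i3^{k-1-i}=2^kK_{j+k}.\label{eq:telescope}
\end{gather}
Summing the inequalities
$\|\theta^jx\|\le\lambda\|\theta^{j+1}x\|+e_j^2/3$ and using
\eqref{eq:errors}, we get
\begin{equation}\label{eq:squares}
 b_n(x)\le C+C\sum_{j=0}^{n-1}\|\theta^jx\|^2.
\end{equation}
We need the following case of Theorem~2 of \cite{Evertse}, a consequence
of the Subspace Theorem. Here $|\cdot|_p$ is the $p$-adic absolute value.

\begin{evertse}
Given $r$ and $\eps>0$, there is $c>0$ such that all integers
$z_0,\ldots,z_r$ with no vanishing nonempty subsum satisfy
\[
 |z_0+\cdots+z_r|_2\prod_{i=0}^r|z_i|\,|z_i|_2\,|z_i|_3
 \ge c\,\max_i|z_i|_2\,\bigl(\max_i|z_i|\bigr)^{-\eps}.
\]
\end{evertse}

\begin{lemma}\label{lem:subspace}
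For every $A>0$ there is $l_0$ such that, if $l\ge l_0$ and
$\lambda^{l/2}\le|x|\le4$, then $\sum_{l\le j<2l}\|\theta^jx\|\ge A$.
\end{lemma}

\begin{proof}
Otherwise $\sum_{j=l}^{2l-2}|e_j|<5A$. Consider the nonzero terms on the
left of \eqref{eq:telescope} with $j=l$ and $k=l-1$. Besides
$z_0=3^{l-1}K_l$ there are fewer than $5A$ of them, and they have no prime
factors other than two and three. Since $|K_l|\ge\theta^{l/2}-1$, no
subsum containing $z_0$ vanishes when $l$ is large. Delete a maximal
vanishing subsum and apply Evertse's inequality with $\eps=1/10$. The
product there is at most $|K_l|\,|z_0|_2$, so
$2^{1-l}|K_l|\ge c_A|z_0|^{-1/10}$. As $|K_l|\le5\theta^l$, this gives
$(3/4)^l\ge c_A'(9/2)^{-l/10}$, which is false for large $l$.
\end{proof}

The next lemma says that the orbit of $x$, sampled at long intervals, can
usually be predicted from its previous position. We write $H$ for Shannon
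entropy.

\begin{lemma}\label{lem:coding}
For every $\delta>0$ there is an integer $L$ with the following property.
Let $n=NL$, let $x$ be a random point of $J_K$, and put
$\fb=L+\E b_n(x)$. There are integers $P_0=K,P_1,\ldots,P_N$ and
$\zeta_0,\ldots,\zeta_{N-1}\in\{0,1\}$, all functions of $x$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|\theta^{iL}x-P_i|\le2$ and $\E\sum_i|\theta^{iL}x-P_i|\le C\fb$,
with $C$ absolute;
\item when $\zeta_i=0$, the integer $P_{i+1}$ is determined by $i$ and
$P_i$;
\item $\sum_i\E\zeta_i\le\delta\fb$ and
$\sum_iH(\zeta_i\mid P_i)\le\delta\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be large and $L\ge\max(10,l_0(A))$. Write $x_i=\theta^{iL}x$ and
$b=L+b_n(x)$, so that $b_{n+4L}(x)\le2b$. Constants in this proof are
absolute.

{\bf Step 1.} Suppose that $P_i$ has been defined and $i<N$. Call $i$
\emph{long} if some integer $P_i'$ with $|P_i'-P_i|\le2$ is divisible by
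$2^{4L}$. In that case let $\ell_i$ be the largest integer at most $N+4-i$
with $2^{\ell_iL}\mid P_i'$, and put $P^*=\theta^LP_i'$. Otherwise call
$i$ \emph{short}, put $\ell_i=4$, fix a point $x'$ minimizing $b_{4L}$ on
$[P_i-2,P_i+2]$, and let $P^*$ be an integer nearest to $\theta^Lx'$.
If $|x_{i+1}-P^*|\le2$, set $\zeta_i=0$ and $P_{i+1}=P^*$. If not, call
$i$ a \emph{miss}, set $\zeta_i=1$, and let $P_{i+1}$ be an integer
nearest to $x_{i+1}$. This gives (ii) and the first part of (i).

If $i$ is short, the integer nearest to $x_i$ is not divisible by
$2^{4L}$. By \eqref{eq:errors} and \eqref{eq:telescope},
$b_{5L}(x_i)\ge1/3$. Hence at most $Cb$ indices are short.

At a miss, let $y=x_i-P_i'$ or $y=x_i-x'$, according as $i$ is long or
short. Then $\lambda^L\le|y|\le4$, so $b_{4L}(y)\ge A$ by
Lemma~\ref{lem:subspace}. In both cases $b_{4L}(y)\le2b_{4L}(x_i)$.
Hence there are at most $Cb/A$ misses.

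It follows that $|x_{i+1}-P_{i+1}|\le Cb_{5L}(x_i)$ if $i$ is short or a
miss. The same holds in the remaining case, where
$\lambda^4|x_{i+1}-P_{i+1}|=\|\theta^{L-4}x_i\|$ because $2\lambda^4<1/2$.
This completes (i).

{\bf Step 2.} Let $T$ be the set of long misses of a given parity. We
show that
\begin{equation}\label{eq:logs}
 \sum_{i\in T}\log\ell_i\le Cb/A.
\end{equation}
Put $R_i=[i,i+\ell_i/4)$. Suppose that $i<i'$ are in $T$ and $i'\in R_i$,
and let $g=(i'-i)L\ge2L$. The integer $\theta^gP_i'$ is divisible by
$2^g$. Since $4<\theta^g|x_i-P_i'|\le4\theta^g$, its distance from
$P_{i'}'$ is positive and at most $4+4\theta^g<2^g$. Thus
$2^g\nmid P_{i'}'$, and
\begin{equation}\label{eq:nest}
 |R_{i'}|<(i'-i)/4<|R_i|/4.
\end{equation}
The \emph{parent} of $i'\in T$ is the largest $i<i'$ in $T$ with
$i'\in R_i$, if there is one.

The \emph{windows} of $i\in T$ are the intervals
$[i+2^s,i+2^{s+1})\subset R_i$ with $s\ge1$. There are at least
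$\log_2\ell_i-4$ of them. For $j\le\ell_iL$ we have
$\|\theta^jx_i\|=\|\theta^j(x_i-P_i')\|$. By Lemma~\ref{lem:subspace}, the
terms $\|\theta^jx\|$ with $j/L$ in a given window therefore have sum at
least $A$. Call a window of $i$ \emph{free} if it meets no $R_{i''}$ with
$i''\in T$, $i''>i$. Free windows are pairwise disjoint, so there are at
most $2b/A$ of them.

Suppose that a window of $i$ contains a point $z\in R_{i''}$ with
$i''>i$. Then $i''\in R_i$, and passing repeatedly to the parent leads
from $i''$ to an index $i'$ whose parent is $i$. By \eqref{eq:nest},
\[
 i'\le z\le i'+\tfrac43|R_{i'}|\le i'+\tfrac13(i'-i).
\]
Each $i'$ thus accounts for at most two windows of its parent. Altogether
there are at most $2b/A+2\#T$ windows, and \eqref{eq:logs} follows.

{\bf Step 3.} The number $q_i=1/(A\ell_i^2)$ depends only on $i$ and
$P_i$. Gibbs' inequality gives
\[
 \sum_iH(\zeta_i\mid P_i)
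 \le\E\sum_{\zeta_i=1}\log\frac1{q_i}+2\,\E\sum_{\zeta_i=0}q_i.
\]
By Steps 1 and 2, the first inner sum is at most $Cb(\log A)/A$. The short
indices contribute at most $Cb/A$ to the second. The long indices with
$\zeta_i=0$ form at most $Cb$ strings of consecutive integers. Along such
a string $\ell_{i+1}=\ell_i-1$, so the string contributes at most $1/A$.
Taking $A$ large proves (iii).
\end{proof}

\subsection{Removal of the subexponential factor}

\begin{lemma}\label{lem:bounded}
For every $\eps>0$, the numbers
$V=\theta^n\int_{J_K}W_ne^{-\eps b_n}$ are bounded independently of $n$
and $K$.
\end{lemma}

\begin{proof}
We choose, in this order, a small $\delta>0$, the integer $L$ of
Lemma~\ref{lem:coding}, $\eta=\delta/L$, and a large integer $m$. The
constants $C$ below do not depend on these choices. It suffices to treat
$n=NL$ with $N\ge m$.

Let $x\in J_K$ have density $\theta^nW_ne^{-\eps b_n}/V$ and differential
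entropy $h(x)$. Then
\begin{equation}\label{eq:logV}
 \log V=h(x)+n\log\theta-\E\varphi_n(x)-\eps\E b_n(x).
\end{equation}
By Gibbs' inequality, the first three terms have sum at most
$\log V_n(K)$. If $\fb>\eta(N-m+1)$, Lemma~\ref{lem:subexp} therefore
bounds $V$. Otherwise there is an integer $r\ge1$ such that
\[
 \eta\le p\fb\le2\eta,\qquad\text{where }p=\frac r{N-m+1}.
\]
Put $h_i=H(P_{i+1}\mid P_0,\ldots,P_i)$. Given $P_i$, there are at most
$e^{CL}$ possibilities for $P_{i+1}$, so $h_i\le CL$. Since $P_N$ confines
$x$ to an interval of length $4\lambda^n$,
\begin{equation}\label{eq:hx}
 h(x)+n\log\theta\le\sum_ih_i+\log4.
\end{equation}

Take copies $x^1,\ldots,x^r$ of $x$ and uniform elements
$s_1,\ldots,s_r$ of $\{0,\ldots,N-m\}$, all independent. Put
\[
 Y=\sum_{k=1}^r\theta^{s_kL}x^k,
\]
and let $K'$ and $M$ be integers nearest to $Y$ and $\theta^{mL}Y$. For
$0\le i\le m$, let $\cF_i$ consist of all $s_k$ and all $P_j^k$ with
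$j\le s_k+i$. Put
\[
 S_i=\sum_kP^k_{s_k+i},\qquad
 R_i=\sum_k|\theta^{(s_k+i)L}x^k-P^k_{s_k+i}|.
\]
For $i<m$ put $\mathbf z_i=(\zeta^k_{s_k+i})_k$, and let $n_i$ be the
number of its nonzero entries. Then $|\theta^{iL}Y-S_i|\le R_i$.
Averaging Lemma~\ref{lem:coding} over the shifts gives
\begin{equation}\label{eq:averages}
 \E R_i\le Cp\fb\le C,\qquad \E n_i\le\delta p\fb,\qquad
 H(\mathbf z_i\mid\cF_i)\le\delta p\fb.
\end{equation}
By independence,
\begin{equation}\label{eq:lower}
 H(\cF_m\mid\cF_0)=p\sum_{i<m}\sum_{s=0}^{N-m}h_{s+i}
 \ge mp\Bigl(\sum_ih_i-CmL\Bigr).
\end{equation}
On the other hand, the chain rule gives
\begin{equation}\label{eq:upper}
 \begin{split}
 H(\cF_m\mid\cF_0)\le{}&H(M\mid\cF_0)+\sum_{i<m}H(\mathbf z_i\mid\cF_i)\\
 &+\sum_{i<m}H(\cF_{i+1}\mid\cF_i,\mathbf z_i,M).
 \end{split}
\end{equation}
We shall use the elementary bound $H(J)\le\E|J|+C$ for an integer-valued
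random variable $J$.

Consider a term of the last sum. If $n_i=0$, then $\cF_{i+1}$ is
determined by the conditioning. If $n_i=1$, it is determined once
$S_{i+1}$ is known, and $M$ locates $S_{i+1}$ up to an error
$R_{i+1}+1$. If $n_i\ge2$, there are at most $e^{CLn_i}$ possibilities.
Independence of the copies gives $\E(n_iR_{i+1})\le(2+\E R_{i+1})\E n_i$
and $\E n_i(n_i-1)\le(\E n_i)^2$. By \eqref{eq:averages} and
$L\eta=\delta$,
\[
 H(\cF_{i+1}\mid\cF_i,\mathbf z_i,M)
 \le C\E n_i+CL(\E n_i)^2\le C\delta p\fb.
\]

Next, $H(K'\mid\cF_0)\le H(K'-S_0)\le C$. Compare the law of $M$ given
$K'$ with the measure \eqref{eq:muK} for $l=mL$. Gibbs' inequality and
\eqref{eq:distortion} yield
\[
 H(M\mid\cF_0)\le\log\|V_{mL}\|_\infty+\E\varphi_{mL}(Y)+C.
\]
Since $\varphi''$ is bounded and $\varphi(0)=0$, we have
$\varphi(y+y')\le\varphi(y)+\varphi(y')+C\|y\|\,\|y'\|$. By induction,
\[
 \varphi\Bigl(\sum_ky_k\Bigr)
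 \le\sum_k\varphi(y_k)+C\sum_{k<k'}\|y_k\|\,\|y_{k'}\|.
\]
Apply this to $\theta^jY$ for each $j<mL$. Independence and averaging over
the shifts give
\[
 \E\varphi_{mL}(Y)\le mp\,\E\varphi_n(x)+CmL(p\fb)^2
 \le mp\bigl(\E\varphi_n(x)+C\delta\fb\bigr).
\]

Insert these bounds in \eqref{eq:upper}, compare with \eqref{eq:lower},
and divide by $mp$. As $1/p\le\fb/\eta$, we obtain
\[
 \sum_ih_i-\E\varphi_n(x)\le CmL+
 \fb\Bigl(C\delta+\frac{\log^+\|V_{mL}\|_\infty+C}{m\eta}\Bigr).
\]
Choose $\delta$ with $C\delta\le\eps/2$. By Lemma~\ref{lem:subexp}, the
last fraction is at most $\eps/2$ for a suitable $m$. Now \eqref{eq:logV}
and \eqref{eq:hx} give $\log V\le CmL+\eps L+\log4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
For $s=\sin^2\pi x$ we have $1-s\le(1-ts)(1-(1-t)s)$ and $s\ge4\|x\|^2$.
Hence $|\cos\pi x|\le\exp(-\varphi(x)-2(1-t)\|x\|^2)$. By
\eqref{eq:squares}, $\Pi_n\le CW_ne^{-2c_0b_n}$ for some $c_0>0$. Apply
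Lemma~\ref{lem:bounded} with $\eps=c_0$.
\end{proof}

\subsection{Consequences for the partial sums}

For a function $g$ on $\R$ put
\[
 \cR_ng(u)=\tau^n\sum_{|v|=n}g\bigl(\theta^n(u-U(v))\bigr).
\]

\begin{corollary}\label{cor:nu}
For $R\ge2$ one has
$\int_{|\xi|>R}|\widehat\nu(\xi)|\,d\xi\le C(\log R)^{-2}$. In
particular, $\nu$ has a continuous density $f_\nu$. For every continuous
$g$ with compact support, $\cR_ng\to f_\nu\int g$ uniformly.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:subspace}, $b_n(x)/\log n\to\infty$ uniformly for
$1\le|x|\le\theta$. By \eqref{eq:hat} and Proposition~\ref{prop:fourier},
the integral of $|\widehat\nu|$ over $\theta^{n-1}\le|\xi|\le\theta^n$ is
$O(n^{-3})$. This proves the first two assertions. Since $f_\nu$ is
bounded,
\begin{equation}\label{eq:count}
 \#\{v:|v|=n,\ |U(v)-u|\le\lambda^n\}\le C\tau^{-n}\qquad(u\in\R).
\end{equation}
So the $\cR_n$ are uniformly bounded in the supremum norm on functions
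supported in a fixed interval. As $\cR_nf_\nu=f_\nu$, it suffices to treat
a smooth $g$ with $\int g=0$. Fourier inversion and
Proposition~\ref{prop:fourier} give
\[
 \|\cR_ng\|_\infty
 \le\theta^{n-1}\int\Pi_n(x)|\widehat g(\lambda x)|\,dx
 \le C\sum_K\max_{x\in J_K}|\widehat g(\lambda x)|e^{-c_0b_n(x)}.
\]
Here $\widehat g(0)=0$. For $x\ne0$ we have $b_n(x)\uparrow\infty$, by
Lemma~\ref{lem:subspace} applied to a suitable $\lambda^jx$. Each term
tends to zero by Dini's theorem, and the sum does so by dominated
convergence.
\end{proof}

The second consequence extends \eqref{eq:count} to exponentially shorter
intervals. Its loss is small compared with the gain in scale.

\begin{corollary}\label{cor:fine}
For every $\eps>0$ there are a positive integer $G_0$ and $C>0$ such that,
for $k\ge1$, $m=G_0k$ and $u\in\R$,
\[
 \#\{v:|v|=m,\ |U(v)-u|\le2^{-k}\lambda^m\}\le Ce^{\eps k}2^{-k}\tau^{-m}.
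\]
\end{corollary}

\begin{proof}
Let $r=2^{-k}\lambda^m$. Majorize the indicator function of $[-r,r]$ by a
multiple of the Fej\'er kernel with spectrum in $|\xi|\le1/(2r)$. By
\eqref{eq:hat} and Proposition~\ref{prop:fourier}, the count is at most
\[
 C2^{-k}\tau^{-m}\sum_{|K|\le2^k}\exp\bigl(-c_0\min_{J_K}b_m\bigr).
\]
The terms with $\min b_m\ge k/c_0$ have bounded sum. We show that there
are at most $Ce^{\eps k}$ other terms.

Take $G_0=2^{I+2}$ with $I$ large, and put
$\eta=5/(c_0\sum_{i=3}^Ii^{-1})$. For each remaining $K$ choose
$x\in J_K$ with $b_m(x)<k/c_0$. By \eqref{eq:errors}, there is
$3\le i\le I$ such that, with $j=2^ik$, at most $\eta k/i$ of the errors
$e_j,\ldots,e_{2j-1}$ are nonzero. For given $i$, the number of such
strings is at most
\[
 (4e\,2^ii/\eta)^{\eta k/i}\le\exp\bigl(k\eta(C+\log(1/\eta))\bigr)
 \le e^{\eps k},
\]
since $\eta\to0$ as $I\to\infty$. By \eqref{eq:telescope}, the string
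determines $K_j$ modulo $2^j$. As $j\ge8k$, we have
$|K_j|\le(2^k+1)\theta^j<2^{j-1}$. Thus the string determines $K_j$, and
leaves at most two possibilities for $K$.
\end{proof}

\section{The vertical distribution}\label{sec:density}

\subsection{Uniformly bounded densities}

For $a\in\cA$ let $\rho_a$ be the law of $F_a/a_3$ under $\PP$. It is
supported in $[0,9]$, and $\rho_{\mathbf e_3}=\nu$. For $u\in\R$ and
$|v|=N$ write
\[
 c_v=\frac{(T_va)_3}{a_3}\in[\lambda^N,5\lambda^N],\qquad
 u_v=\frac{a_3u-d_a(v)}{(T_va)_3}.
\]
Fix a smooth probability density $\phi$ supported in $[-1,1]$ with
$\phi(0)>0$. Use the notation $g_r(x)=r^{-1}g(x/r)$, and put
$\psi=\phi_\lambda-\phi$. Then
$\phi_{\lambda^{n+1}}=\phi_{\lambda^n}+\psi_{\lambda^n}$ and
$|\widehat\psi(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:zoom}
 \rho_a*\psi_\delta(u)=\sum_{|v|=N}2^{-N}c_v^{-1}
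 (\rho_{T_va}*\psi_{\delta/c_v})(u_v).
\end{equation}
If $\delta\le\lambda^N$, only words with $u_v\in[-1,10]$ contribute.

\begin{proposition}\label{prop:uniform}
Each $\rho_a$, $a\in\cA$, has a continuous density $f_a$. These densities
are uniformly bounded, and $\|f_a-f_\nu\|_\infty\to0$ as $\eps(a)\to0$.
\end{proposition}

\begin{proof}
We have $|F_a/a_3-U|\le6\eps(a)$. Thus $\psi_r(u-F_a/a_3)$ and
$\psi_r(u-U)$ differ by at most $Cr^{-2}\min(r,\eps(a))$, and both vanish
outside an event of probability $C(r+\eps(a))$. Hence
\begin{equation}\label{eq:compare}
 \|(\rho_a-\nu)*\psi_r\|_\infty\le C\eps(a)/r,
\end{equation}
and the same holds for $\phi_r$. By Corollary~\ref{cor:nu}, splitting the
Fourier integral at $r^{-1/2}$, we also have
$\|\nu*\psi_r\|_\infty\le C(\log(2/r))^{-2}$ for $r\le1$.

Let $M_n$ be the supremum of $\|\rho_a*\phi_{\lambda^j}\|_\infty$ over
$a\in\cA$ and $0\le j\le n$. If $|u_v|\le R$ and $|v|=N$, then $F_a/a_3$
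is within $C_R\lambda^N$ of $u$ on $[v]$. Therefore
\begin{equation}\label{eq:count-a}
 \#\{v:|v|=N,\ |u_v|\le R\}\le C_RM_N\tau^{-N}.
\end{equation}
Apply \eqref{eq:zoom} with $\delta=\lambda^n$ and $N=\lceil2n/3\rceil$.
Since $\eps(T_va)\le\tau^N$ and $\tau^2\theta<1$,
\[
 \|\rho_a*\psi_{\lambda^n}\|_\infty
 \le CM_n\bigl(\tau^N\theta^{n-N}+n^{-2}\bigr)\le CM_nn^{-2}
 \qquad(n\ge1).
\]
Thus $M_{n+1}\le(1+Cn^{-2})M_n$, and $(M_n)$ is bounded. It follows that
$\rho_a*\phi_{\lambda^n}(u)$ converges uniformly in $a$ and $u$. Together
with \eqref{eq:compare} for $\phi_r$, this proves the proposition.
\end{proof}

From now on we use \eqref{eq:count-a} without the factor $M_N$.

\subsection{Measures on the symbolic fibers}

For $a\in\cA$ and $u\in\R$ define
\[
 L_{a,u}([v])=2^{-|v|}c_v^{-1}f_{T_va}(u_v).
\]
As a function of $u$, this is the continuous density of the image of
$\PP|_{[v]}$ under $F_a/a_3$. It is therefore additive in $[v]$ at every
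$u$, and defines a measure $L_{a,u}$ on $\Sigma$. This measure has mass
$f_a(u)$, is supported on $\{F_a=a_3u\}$, and depends weakly continuously
on $u$. Moreover, $\int L_{a,u}\,du=\PP$ and, for Borel $E\subset\Sigma$,
\begin{equation}\label{eq:L}
 L_{a,u}(vE)=2^{-|v|}c_v^{-1}L_{T_va,u_v}(E),\qquad
 L_{a,u}([v])\le C\tau^{|v|}.
\end{equation}
Write $L_u=L_{\mathbf e_3,u}$. By Proposition~\ref{prop:uniform}, for each
word $v$,
\begin{equation}\label{eq:L-limit}
 \sup_u|L_{a,u}([v])-L_u([v])|\rightarrow0\qquad\text{as }\eps(a)\to0.
\end{equation}

\begin{lemma}\label{lem:dense}
One has $f_\nu>0$ on $(0,3)$. For every $a\in\cA$ and every $u$,
$L_{a,u}$-almost every sequence has a dense orbit under $\sigma$.
\end{lemma}

\begin{proof}
Theorem~1.2 of \cite{LZ} states that $X(U^{-1}(u))$ has Hausdorff
dimension $\alpha$ for each $u\in(0,3)$. Let $E$ be the zero set of
$f_\nu$ in $[0,3]$. Apply Corollary~\ref{cor:nu} to a function
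$g\ge1_{[0,3]}$. It gives an $n$ such that, for each $u\in E$, at most
$\tau^{-n}/2$ words of length $n$ satisfy $\theta^n(u-U(v))\in[0,3]$.
These points again lie in $E$, because $\cR_nf_\nu=f_\nu$. By iteration,
$X(U^{-1}(u))$ has dimension at most $\alpha-1/n$. Hence
$E\subset\{0,3\}$.

Fix a word $w$ and let $g(u)=L_u([w])$. Then
$L_u(\sigma^{-n}[w])=\cR_ng(u)$ tends uniformly to $2^{-|w|}f_\nu(u)$. By
\eqref{eq:L-limit}, there are $n$ and $c>0$ such that
$L_{a',u'}(\sigma^{-n}[w])\ge c$ whenever $u'\in[1/2,5/2]$ and $\eps(a')$
is small.

The measure $L_{a,u}$ has no atoms, so almost every $\omega$ has
infinitely many prefixes $v$ followed by $01$. For these,
$u_v=U(\sigma^{|v|}\omega)+O(\tau^{|v|})$ and
$U(\sigma^{|v|}\omega)\in[2/3,2]$. By \eqref{eq:L}, the conditional
probability of an occurrence of $w$, given such a prefix, does not tend to
zero. L\'evy's zero--one law shows that $w$ occurs almost surely. There
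are countably many words, so the lemma follows.
\end{proof}

We deduce that fixing the series in $\lambda$ does not fix the series in
$\tau$.

\begin{lemma}\label{lem:two-series}
Let $N_k$ be the maximum over $u,z\in\R$ of the number of words $v$ of
length $k$ with $u-U(v)\in[0,3\lambda^k]$ and $z-Z(v)\in[0,4\tau^k]$.
Then $N_k\le C\tau^{-k}e^{-ck}$.
\end{lemma}

\begin{proof}
Splitting a word gives $N_{k+l}\le N_kN_l$. If the assertion fails, then
$N_k\ge\tau^{-k}$ for all $k$. There are then $u_k$ and $z_k$ with
\[
 \PP\bigl(|U-u_k|\le3\lambda^k,\ |Z-z_k|\le4\tau^k\bigr)\ge\lambda^k.
\]
Hence $L_{u_k'}(|Z-z_k|\le4\tau^k)\ge1/6$ for some $u_k'\in[0,3]$.
Compactness and weak continuity give $u,z$ with $L_u(Z=z)\ge1/6$.

By martingale convergence and Lemma~\ref{lem:dense}, there is $\omega$
with $U(\omega)=u$, $Z(\omega)=z$ and a dense orbit, such that the
relative $L_u$-measure of $\{Z=z\}$ in $[\omega_1\cdots\omega_n]$ tends to
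one. By \eqref{eq:L},
\[
 L_{U(\sigma^n\omega)}\bigl(Z\ne Z(\sigma^n\omega)\bigr)\rightarrow0.
\]
Passing to subsequences, we find that $L_{U(\omega')}$ is carried by
$\{Z=Z(\omega')\}$ for every $\omega'\in\Sigma$. These measures are
nonzero when $0<U(\omega')<3$, and the values $0,3$ have unique preimages
under $U$. Thus $Z=G\circ U$ for a function $G$ on $[0,3]$. Comparing
$0\omega'$ with $1\omega'$ gives $G(x+1)=G(x)+1$ for $0\le x\le2$. This
is impossible, since $G(0)=0$ and $G(3)=Z(1^\infty)=4$.
\end{proof}

\subsection{Cancellation from the coefficient at four}

Fix a smooth function $\Psi$ which equals one on $[-1,10]$ and is
supported in $[-2,11]$.

\begin{lemma}\label{lem:expsum}
There are a positive integer $G$ and $c,C>0$ with the following property.
Let $l\ge1$, $m=Gl$ and $N=m+l$. Let $a\in\cA$ satisfy
\[
 a_3=1,\qquad t:=a_4>0,\qquad \eta:=t+B'(a)/t\le8^{-N}.
\]
If $R=\xi t\tau^m$ satisfies $\tau^{-l/4}\le|R|\le\tau^{-l}$, then, for
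every $u\in\R$,
\begin{equation}\label{eq:expsum}
 \Bigl|\tau^N\sum_{|v|=N}\ee(\xi u_v)\Psi(u_v)\Bigr|\le Ce^{-cl}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Write $v=v'w$ with $|v'|=m$ and $|w|=l$. Put $s=u_{v'}$ and
$t'=t\tau^m$. Only bounded values of $s$ contribute. By
Lemma~\ref{lem:third}, the vector $a'=T_{v'}a/c_{v'}$ satisfies
$a_3'=1$, $a_4'=t'(1+O(\eta))$ and $B'(a')\le t'\eta$. A second
application of that lemma gives
\[
 u_v=\frac{s-d_{a'}(w)}{(T_wa')_3}
 =\theta^l\bigl(s-U(w)-t'Q(w)\bigr)\bigl(1-t'Z(w)\bigr)
 +O(\theta^lt'\eta).
\]
Since $|R|\theta^l\le2^l$, it follows that
\begin{align*}
 u_v&=\theta^l(s-U(w))+O(4^{-l}),\\
 \xi u_v&=\xi\theta^ls-R\theta^lZ(w)s+\vartheta_w+O(4^{-l}),
\end{align*}
where the real number $\vartheta_w$ does not depend on $v'$. Define
\[
 g(s)=\tau^l\sum_{|w|=l}\ee\bigl(\vartheta_w-R\theta^lZ(w)s\bigr)
 \Psi\bigl(\theta^l(s-U(w))\bigr).
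\]
By \eqref{eq:count-a}, the left side of \eqref{eq:expsum} is at most
\begin{equation}\label{eq:envelope}
 \tau^m\sum_{|v'|=m}|g(u_{v'})|+C4^{-l}.
\end{equation}
The function $g$ is supported in a fixed interval, and
$\|g'\|_\infty\le C2^l$ by \eqref{eq:count}.

{\bf Step 2.} Expanding the square and integrating by parts, we get
\[
 \|g\|_2^2\le C\tau^{2l}\lambda^l
 \sum_{|U(w)-U(w')|\le13\lambda^l}\frac1{1+|R|\,|Z(w)-Z(w')|}.
\]
Fix $w$. By \eqref{eq:count}, the words $w'$ with
$|Z(w)-Z(w')|>\tau^{l/8}$ contribute at most $C\tau^{-l}\tau^{l/8}$. For
the other words put $k=\lfloor l/8\rfloor$. They have at most $CN_k$
distinct prefixes of length $k$, and each prefix has at most $C\tau^{k-l}$
relevant extensions, again by \eqref{eq:count}. Now use
Lemma~\ref{lem:two-series}, sum over the $2^l$ words $w$, and note that
$2\tau\lambda=1$. We obtain
\[
 \|g\|_1\le C\|g\|_2\le Ce^{-c_1l},
\]
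where $0<c_1<\log2$ does not depend on $G$.

{\bf Step 3.} Apply Corollary~\ref{cor:fine} with $\eps=c_1/4$ and $k=2l$,
and set $G=2G_0$. For bounded $u_{v'}$,
\[
 u_{v'}=\theta^m(u-U(v'))+O(\theta^mt),\qquad \theta^mt\le4^{-l}.
\]
So each interval of length $4^{-l}$ meeting the support of $g$ contains
$u_{v'}$ for at most $Ce^{c_1l/2}4^{-l}\tau^{-m}$ words. The first term of
\eqref{eq:envelope} is therefore at most
\[
 Ce^{c_1l/2}\bigl(\|g\|_1+4^{-l}\|g'\|_\infty\bigr)\le Ce^{-c_1l/2}.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:holder}
There are $0<\gamma<\alpha/2$ and $C$ such that, for all $a\in\cA$ with
$a_4>0$ and all $u,u'\in\R$,
\[
 |f_a(u)-f_a(u')|\le C\bigl((a_3/a_4)^2|u-u'|\bigr)^\gamma.
\]
\end{proposition}

\begin{proof}
We first show that, for some $0<\gamma<\alpha/2$,
\begin{equation}\label{eq:LP}
 \|f_a*\psi_\delta\|_\infty\le C(\delta a_3/a_4)^{2\gamma}.
\end{equation}
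Since $f_a$ is uniformly bounded, we may assume that
$n=\lfloor\log_2(a_4/(a_3\delta))\rfloor$ is large. For a small constant
$c_2>0$, put
\[
 l=\lfloor c_2n\rfloor,\qquad N=(G+1)l,\qquad
 n_1=n-N+\lfloor\alpha l/2\rfloor.
\]
We have $\delta\le2^{-n}\le\lambda^{n_1}$. By \eqref{eq:zoom} and
\eqref{eq:count-a}, it suffices to prove
$\|f_{a'}*\psi_{\delta'}\|_\infty\le Ce^{-cl}$ for
$a'=T_wa/(T_wa)_3$ and $\delta'=\delta/c_w$, where $|w|=n_1$.

Write $t=a_4'$ and $r=\theta^N\delta'$. Lemma~\ref{lem:third} gives
$t\asymp\tau^{n_1}a_4/a_3$, so that $t/\delta'\asymp2^{n-n_1}$. Hence, if
$c_2$ is small,
\[
 t\tau^N/r\asymp\tau^{l/2},\qquad
 t+B'(a')/t\le2(4/5)^{n_1}\le8^{-N},\qquad r\le1.
\]
Apply \eqref{eq:zoom} to $a'$ and $\delta'$, with words $v$ of length $N$.
Here $c_v=\lambda^N(1+O(t))$ and $\eps(T_va')\le6t\tau^N$. By
\eqref{eq:compare}, each function $\rho_{T_va'}*\psi_{\delta'/c_v}$ differs
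uniformly from $f_\nu*\psi_r$ by $O(\tau^{l/2})$. Both are supported in
$[-1,10]$. By \eqref{eq:count-a} and Fourier inversion,
\[
 f_{a'}*\psi_{\delta'}(u)
 =\int\widehat\nu(\xi)\widehat\psi(r\xi)\,
 \tau^N\sum_{|v|=N}\ee(\xi u_v)\Psi(u_v)\,d\xi+O(\tau^{l/2}).
\]
The parameter $R$ of Lemma~\ref{lem:expsum} satisfies
$|R|\asymp|r\xi|\tau^{-l/2}$. So that lemma applies when
$\tau^{l/8}\le|r\xi|\le\tau^{-l/8}$. For the other $\xi$, we have
$|\widehat\psi(r\xi)|\le C\tau^{l/8}$ and the normalized sum is bounded.
Since $\widehat\nu\in L^1(\R)$, this proves \eqref{eq:LP}.

Summing \eqref{eq:LP} over $\delta=\lambda^i$, $i\ge j$, gives
$\|f_a-f_a*\phi_{\lambda^j}\|_\infty\le C(\lambda^ja_3/a_4)^{2\gamma}$.
The function $f_a*\phi_{\lambda^j}$ has Lipschitz constant at most
$C\theta^j$. For $|u-u'|\le1$, choose $\lambda^j\asymp|u-u'|^{1/2}$ and use
$a_3\ge a_4$. For $|u-u'|>1$, use the bound on $f_a$.
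\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For a word $w$ starting with zero, write $u(w)=(u-d(w))/a_3(w)$. By
Proposition~\ref{prop:input}(i), $\rho$ has the density
\begin{equation}\label{eq:f}
 f(u)=\sum_{w\in\cW}\frac{2^{-|w|}}{a_3(w)}f_{a(w)}(u(w)).
\end{equation}
By \eqref{eq:W} and Proposition~\ref{prop:uniform}, the term indexed by $w$
is at most $C\tau^{|w|}$. By Proposition~\ref{prop:holder}, its
$\gamma$-H\"older constant is at most
\[
 C2^{-|w|}a_3(w)^{\gamma-1}a_4(w)^{-2\gamma}\le C(4^\gamma\tau)^{|w|}.
\]
Since $4^\gamma\tau<1$, both bounds are summable over $\cW$. Thus $f$ is
bounded and H\"older continuous.

As $D>1$, continuity gives $f=0$ on $(-\infty,1]$. If $u>1$, the fiber
$D^{-1}(u)$ has positive dimension by \cite[Theorem~1.1]{LZ}, so it
contains a non-dyadic point. Take a long prefix $w$ of this point which is
followed by $01$. Then $u(w)\in[1/2,5/2]$ and $\eps(a(w))$ is small, so
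$f_{a(w)}(u(w))>0$ by Lemma~\ref{lem:dense} and
Proposition~\ref{prop:uniform}. The interval $I_w$ alone therefore makes
a positive contribution to $f(u)$.
\end{proof}

\section{Hausdorff measures of the graph and the fibers}\label{sec:measures}

\subsection{The local form of the measures}

Define a measure $\Lambda_u$ on $(0,1/2)$ by requiring that
\begin{equation}\label{eq:Lambda}
 \Lambda_u(x_w+2^{-|w|}J)=\frac{2^{-|w|}}{a_3(w)}\,X_*L_{a(w),u(w)}(J)
\end{equation}
for $w\in\cW$ and intervals $J\subset[0,1]$. By \eqref{eq:L}, the formula
then holds for every $w$ starting with zero and having at least $n_0$
zeros, and $\Lambda_u(I_w)\le C2^{-\alpha|w|}$ for such $w$. The measure
$\Lambda_u$ has mass $f(u)$ and is carried by the non-dyadic points of
$D^{-1}(u)$. Also $\int\Lambda_u\,du$ is Lebesgue measure on $(0,1/2)$.
Hence the lift $\mu$ of Lebesgue measure to $\Gamma_D$ satisfies
\begin{equation}\label{eq:mu}
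 \mu(E)=\int\Lambda_u(\{y:(y,u)\in E\})\,du.
\end{equation}

Put $\Lambda_u^0=X_*L_u$. By \eqref{eq:L},
$\Lambda_u^0(J)\le C|J|^\alpha$ for all intervals $J$. We may therefore
define $\kappa_1,\kappa_2\in(0,+\infty)$ by
\begin{equation}\label{eq:kappa}
 \frac1{\kappa_1}=\theta\sup_{u,J}\frac{\Lambda_u^0(J)}{|J|^\alpha},
 \qquad
 \frac1{\kappa_2}=\theta\sup_{u,E}
 \frac{(\Lambda_u^0\times\LL)(E)}{(\diam E)^{s_*}}.
\end{equation}
Here $J\subset[0,1]$ and $E\subset[0,1]\times\R$ range over compact convex
sets of positive diameter.

\begin{lemma}\label{lem:blowup}
Let $y\in(0,1/2)$ be non-dyadic, with digit sequence $\omega$ and prefixes
$w_n$. Put $U_n=U(\sigma^n\omega)$ and fix $R>0$. As $n\to\infty$,
\begin{align*}
 2^{n\alpha}\Lambda_{D(y)+2^{-n}s}(x_{w_n}+2^{-n}J)
 &=\frac\theta{\Theta(y)}\Lambda^0_{U_n}(J)+o(1),\\
 2^{ns_*}\mu\bigl((x_{w_n},D(y))+2^{-n}E\bigr)
 &=\frac\theta{\Theta(y)}(\Lambda^0_{U_n}\times\LL)(E)+o(1),
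\end{align*}
uniformly in $|s|\le R$, intervals $J\subset[0,1]$ and compact convex sets
$E\subset[0,1]\times[-R,R]$.
\end{lemma}

\begin{proof}
Use \eqref{eq:Lambda} with $u=D(y)+2^{-n}s$. By \eqref{eq:Theta-bounds},
$2^{n\alpha}2^{-n}/a_3(w_n)\to\theta/\Theta(y)$. Also $\eps(a(w_n))\to0$,
and $u(w_n)=U_n+o(1)$ by Proposition~\ref{prop:input}. For a dyadic
interval $J$ of fixed level $k$, the first formula now follows from
\eqref{eq:L-limit} and uniform continuity in $u$. By \eqref{eq:L}, any
interval is a union of such intervals up to a set of mass $O(\tau^k)$.
This proves the first formula. The second follows by integration in $s$,
using \eqref{eq:mu}.
\end{proof}

\subsection{Upper densities}

For a finite Borel measure $m$ on a Euclidean space, let
$\overline d_s(m,z)$ be the upper limit of $m(E)/(\diam E)^s$ over closed
sets $E\ni z$ as $\diam E\to0^+$. We use the following standard result
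\cite[2.10.17 and 2.10.18]{Federer}.

\begin{densitythm}
Let $0<t<+\infty$. If $\overline d_s(m,\cdot)\le t$ on a set $A$, then
$m(A)\le t\HH^s(A)$. If $\overline d_s(m,\cdot)\ge t$ on $A$, then
$m(A)\ge t\HH^s(A)$.
\end{densitythm}

\begin{lemma}\label{lem:upper-density}
For every non-dyadic $y\in(0,1/2)$, with $z=(y,D(y))$,
\[
 0<\overline d_{s_*}(\mu,z)\le\frac1{\kappa_2\Theta(y)},\qquad
 0<\overline d_\alpha(\Lambda_{D(y)},y)\le\frac1{\kappa_1\Theta(y)}.
\]
Both upper bounds are attained if the digit sequence of $y$ has a dense
orbit.
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:blowup}, and treat $\mu$ first.
Let $E\ni z$ be a small closed set with $\mu(E)>0$. Let $E'$ consist of
the points of $E\cap\Gamma_D$ with non-dyadic abscissa, and let $n$ be
maximal such that $E'$ lies over $I_{w_n}$. Then $n\to\infty$ as
$\diam E\to0$.

We claim that $\diam E'\ge2^{-n-8}$ for large $n$. Two points of $E'$ lie
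over different halves of $I_{w_n}$. If their abscissae differ by less than
$2^{-n-8}$, their digits after $w_n$ begin with $01^7$ and $10^7$. The
corresponding values of $U$ are at least $2-2\lambda^7$ and at most
$1+3\lambda^8$. By Proposition~\ref{prop:input}, the ordinates then differ
by at least $a_3(w_n)/2\ge2^{-n}$. This proves the claim.

If $\diam E'\le R2^{-n}$, apply Lemma~\ref{lem:blowup} to the closed
convex hull of $E'$. With the claim and \eqref{eq:kappa}, it gives
\[
 \frac{\mu(E)}{(\diam E')^{s_*}}\le\frac1{\kappa_2\Theta(y)}+o(1).
\]
If $\diam E'>R2^{-n}$, then \eqref{eq:mu} gives
$\mu(E)\le C2^{-n\alpha}\diam E'$, so the same quotient is at most
$CR^{-\alpha}$. Choosing $R$ large proves the upper bound.

For positivity, apply Lemma~\ref{lem:blowup} to $E=[0,1]^2$ along those
$n$ for which $\sigma^n\omega$ begins with $01$. Then
$(\Lambda^0_{U_n}\times\LL)(E)=f_\nu(U_n)$ is bounded below, by
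Lemma~\ref{lem:dense}.

Finally, suppose that $\omega$ has a dense orbit. Take $u$ and $E$ as in
\eqref{eq:kappa}, with $(\Lambda_u^0\times\LL)(E)>0$. After a vertical
translation, $E$ contains a point $(X(\omega'),0)$ with $U(\omega')=u$.
Let $\sigma^n\omega\to\omega'$ along a subsequence, and put
\[
 E_n=\{z\}\cup\bigl((x_{w_n},D(y))+2^{-n}E\bigr).
\]
Then $2^n\diam E_n\to\diam E$. The function $u\mapsto\Lambda_u^0(J)$ is
continuous for each interval $J$, so Lemma~\ref{lem:blowup} gives
$2^{ns_*}\mu(E_n)\to\theta(\Lambda_u^0\times\LL)(E)/\Theta(y)$. Taking the
supremum over $u$ and $E$ proves equality.

For $\Lambda_{D(y)}$, let $E'$ be the set of non-dyadic points of $E$ in
the fiber of $y$. All ordinates are now equal, so the argument for the
claim gives $2^{-n-8}\le\diam E'\le2^{-n}$. The three assertions follow as
above from the first formula of Lemma~\ref{lem:blowup}, with $s=0$ and
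with intervals in place of convex sets.
\end{proof}

\begin{proposition}\label{prop:measures}
One has $\HH^{s_*}|_{\Gamma_D}=\kappa_2\Theta\mu$, where $\Theta$ is
evaluated at the abscissa. For every $u$, one has
$\HH^\alpha|_{D^{-1}(u)}=\kappa_1\Theta\Lambda_u$.
\end{proposition}

\begin{proof}
The dyadic points form a countable set. The non-dyadic points without a
dense orbit are null for $\mu$ and, by Lemma~\ref{lem:dense}, for every
$\Lambda_u$. The upper densities are positive at these points, so the
density theorem shows that they are also null for the corresponding
Hausdorff measure. At the remaining points
Lemma~\ref{lem:upper-density} gives the exact upper densities. Apply the
density theorem on the sets where $(1+\eps)^j\le\Theta<(1+\eps)^{j+1}$,
sum over $j$, and let $\eps\to0$.
\end{proof}

\subsection{The full graph and the full fibers}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
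Proposition~\ref{prop:measures} gives \eqref{eq:area}, and positivity in
(i) follows from $\Theta\ge1$. For finiteness we use the sequences
\[
 g_m=\frac1{m(m-1)(m-2)},\qquad \widetilde g_m=\frac1{m(m-1)}.
\]
Telescoping gives $T_1g=g$ and $T_1\widetilde g=2\widetilde g$.

If $y<y_1<1/2$, the position of the second zero of $y$ is bounded in terms
of $y_1$. By Lemma~\ref{lem:cone}, each of the finitely many prefixes
ending at this zero has $a\le Cg$, with $C$ depending on $y_1$. Since
$T_0\le T_1$, this bound persists under extension. By
\eqref{eq:Theta-bounds}, $\int_{I_w}\Theta\le C\tau^{|w|}$ for all
$w\in\cW$ with $I_w\cap(0,y_1)\ne\varnothing$. These bounds are summable.
On the other hand, $a(0)\ge2\widetilde g$ gives $a_3(01^n)\ge2^n/3$. Hence
$\int_{I_{01^n}}\Theta\ge c\theta^n$, and $\Theta$ is not integrable near
$1/2$. This proves (i).

As $\Gamma_D$ lies in a vertical strip and $s_*>1$, it suffices in (ii) to
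take $R=2^{-N}$ and $r=2^{-N-k}$ with $N\ge1$. Fix a horizontal strip of
height $R$. Let $w$ have at least $n_0$ zeros and length $N+k-j$, where
$j\ge0$, and put $h=\lambda^ja_3(w)$. By \eqref{eq:W}, $h\ge cr$. On each
$I_{wv}$ with $|v|=j$, the oscillation of $D$ is at most $Ch$. Since
$f_{a(w)}\le C$, at most $C2^j\max(h,R)/a_3(w)$ of these pieces of the
graph meet the strip. The part of each piece in the strip can be covered
by $C\min(h,R)/r$ squares of side $r$. Thus $C\tau^{-j}R/r$ squares
suffice over $I_w$.

Consider now a dyadic interval of level $N$ in $[0,1/2)$. If its word has
at least $n_0$ zeros, take $j=k$. Otherwise it is the union of intervals
$I_w$ with $w\in\cW$, at most $(i+1)^{n_0}$ of each level $N+i\le N+k$,
and of at most $(k+1)^{n_0}$ further intervals of length $r$. Each of the
latter requires at most $CR/r$ squares. The total is at most
\[
 C\frac Rr\sum_{i=0}^k(i+1)^{n_0}\tau^{i-k}\le C(8/3)^k=C(R/r)^{s_*}.
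\]
This proves the covering bound. The Assouad dimension is at least the
Hausdorff dimension, so it equals $s_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
The measure $\Lambda_u$ has mass $f(u)$, and $\int\Lambda_u\,du$ is
Lebesgue measure. Hence Proposition~\ref{prop:measures} gives
\eqref{eq:f-formula} and \eqref{eq:coarea}. It also gives
\[
 \HH^\alpha(D^{-1}(u))=\kappa_1\sum_{w\in\cW}\frac{2^{-|w|}}{a_3(w)}
 \int\Theta(X(w\omega))\,dL_{a(w),u(w)}(\omega).
\]
Each term is continuous in $u$, by weak continuity. By
\eqref{eq:Theta-bounds} it is at most $C\tau^{|w|}$. The sum is therefore
bounded and continuous. For $u>1$ it is at least $\kappa_1f(u)>0$.
\end{proof}

\section{Explicit evaluations and concluding remarks}\label{sec:remarks}

\subsection{The Jacobian at constant indices}

For $k\ge2$, the index $(k,k,\ldots)$ has coordinate $1/(2^k-1)$. In
\eqref{eq:Sq} with $q=3$, a variable equal to three contributes the factor
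one. Summing over the multiplicities of the other values gives
\[
 \Theta\Bigl(\frac1{2^k-1}\Bigr)
 =\prod_{m\ge4}\bigl(1-(3/m)^k\bigr)^{-1}.
\]
For $k=2$ the product telescopes to $\Theta(1/3)=20$. This continues the
values $\Phi(1/3)=2$ and $D(1/3)=6$ recorded in
\cite[Proposition~7.1]{Li}.

\subsection{Scope of the method}

We do not determine the optimal exponent in Theorem~\ref{thm:density}. It
is at most $\log(4/3)/\log(3/2)=0.709\ldots$. Indeed,
Proposition~\ref{prop:input} gives $D\le1+C\lambda^n$ on $(0,2^{-n})$ for
large $n$. Thus $\int_1^{1+C\lambda^n}f\ge2^{-n}$, while $f(1)=0$. The
constants $\kappa_1$ and $\kappa_2$ are known only through
\eqref{eq:kappa}.

The constant in Proposition~\ref{prop:holder} tends to infinity as
$a_4/a_3\to0$. We therefore obtain no H\"older estimate for the density of
$\nu$ itself. The H\"older continuity of $f$ uses the terms of the star
sum beyond the Bernoulli approximation, whereas the Hausdorff measures
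depend on those terms only through $\Theta$.

\end{document}
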